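\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Constrained Ramsey numbers for rainbow paths of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{constrained Ramsey number} $f(H,G)$ is the least $n$ for which every edge-coloring of $K_n$, however many colors it uses, contains a monochromatic $H$ or a rainbow $G$. A coloring with $t-2$ colors has no rainbow copy of the $t$-vertex path $P_t$, so $f(H,P_t)$ is at least the $(t-2)$-color Ramsey number $R_{t-2}(H)$. Gy\'arf\'as, Lehel and Schelp showed that this bound is exact when $t=5$ and $H$ is connected and non-bipartite, and Li and Liu asked for upper bounds when $t\geq 6$. We prove that $f(H,P_t)=R_{t-2}(H)$ for all $t\geq 4$ simultaneously when $H$ is a sufficiently large complete graph, and also for almost every graph $H$. For a given $t$, the equality holds for every connected graph whose chromatic number exceeds a fixed polynomial in $t$. For every connected non-bipartite graph $H$, we show that the two sides differ by a factor bounded independently of $t$, and that they are equal for a set of values of $t$ with bounded gaps. The proofs use increasing paths and an iterative absorption argument.

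\medskip\noindent{\bf Mathematics Subject Classification (2020)}: 05C55; 05D10; 05C38

\medskip\noindent{\bf Keywords}: constrained Ramsey number; rainbow path; multicolor Ramsey number; Gallai--Ramsey number
\end{abstract}

\section{Introduction}\label{sec:intro}

Ramsey's theorem guarantees a monochromatic copy of any given graph $H$ in every $k$-edge-coloring of a large enough complete graph. The smallest order that suffices is the {\it $k$-color Ramsey number} $R_k(H)$. When the number of colors is unrestricted, other patterns have to be admitted. An edge-colored graph is {\it rainbow} if no color is repeated. It is {\it lexical} if, for some ordering of the vertices, the color of an edge determines and is determined by its larger endpoint.

\begin{theorem}[Erd\H{o}s and Rado~\cite{ErRa}]\label{th:ER}
For each $p$, every sufficiently large edge-colored complete graph contains a $K_p$ that is monochromatic, rainbow or lexical.
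\end{theorem}

A lexical $K_p$ contains a rainbow copy of every tree on $p$ vertices. So for every graph $H$ and every tree $G$, there is a least integer $n$ such that each edge-coloring of $K_n$ contains a monochromatic $H$ or a rainbow $G$. This integer is the {\it constrained Ramsey number} $f(H,G)$; see Eroh~\cite{Eroh} and Jamison, Jiang and Ling~\cite{JaJL}.

The case in which $G$ is the path $P_t$ on $t$ vertices has received particular attention. For a tree $S$ with $s$ edges, Wagner~\cite{Wag} proved that $f(S,P_t)=O(s^2t)$, and Loh and Sudakov~\cite{LoSu} proved that $f(S,P_t)=O(st\log t)$. Gishboliner, Milojevi\'c, Sudakov and Wigderson~\cite{GMSW} replaced the logarithm by a function of inverse-Ackermann type.

For a general graph $H$, the natural benchmark is a multicolor Ramsey number. A rainbow $P_t$ needs $t-1$ colors, and hence
\begin{equation}\label{eq:lower}
f(H,P_t)\geq R_{t-2}(H).
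\end{equation}
In 2007, Gy\'arf\'as, Lehel and Schelp~\cite{GyLS} found that for short paths further colors bring no advantage. They obtained equality in~\eqref{eq:lower} for $t=4$ when $H$ has at least five vertices, and for $t=5$ when $H$ is, among other cases, connected and non-bipartite. The case $t=5$ was taken further by Li, Besse, Magnant, Wang and Watts~\cite{LBMWW}, who noted that equality holds for almost all graphs, and by Li and Liu~\cite{LiLiu}, who treated several classes of disconnected graphs. These two papers rest on the description, due to Thomason and Wagner~\cite{ThWa}, of all colorings with no rainbow $P_5$.

We know of no such description for longer paths, and of no earlier case of equality in~\eqref{eq:lower} with $t\geq 6$ and $H$ non-bipartite. Li and Liu remarked that they lacked convincing evidence for equality in this range, and posed the following problem.

\begin{problem}[{\cite[Problem~6.4]{LiLiu}}]\label{prob:LL}
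Bound $f(H,P_t)$ from above when $t\geq 6$.
\end{problem}

In this paper we show that, for almost every graph $H$, the bound~\eqref{eq:lower} is exact for paths of every length. We also show that it has the right order of magnitude for every connected non-bipartite graph. The three subsections below contain the exact results, the results for all connected non-bipartite graphs, and the inequality from which both follow.

\medskip
\noindent{\bf Notation.}
We write $[n]=\{1,\ldots,n\}$, and $\chi(H)$ and $\omega(H)$ for the chromatic number and clique number of $H$. Logarithms are to base 2. Colors are positive integers, and $c(e)$ is the color of the edge $e$. For a vertex set $U$ and a path $P$, the sets of colors on the edges inside $U$ and on the edges of $P$ are $C(U)$ and $C(P)$. A color is {\it absent} from $U$ if it is not in $C(U)$. A path $P$ {\it avoids} a set $L$ of colors if $C(P)\cap L=\emptyset$. The {\it length} of a path is its number of edges. A path {\it from $z$ into $S$} starts at $z$ and has all its other vertices in $S$. A coloring, or a vertex set in it, is {\it $H$-free} if it contains no monochromatic $H$.

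\subsection{Graphs with $f(H,P_t)=R_{t-2}(H)$}

Our main result places no restriction on the length of the path.

\begin{theorem}\label{th:all-t}
The following statements hold.
\begin{itemize}
\item[{\rm (i)}] There is an absolute constant $s_0$ such that $f(K_s,P_t)=R_{t-2}(K_s)$ for all $s\geq s_0$ and all $t\geq 4$.
\item[{\rm (ii)}] The proportion of graphs $H$ on $[h]$ that satisfy $f(H,P_t)=R_{t-2}(H)$ for all $t\geq 4$ tends to $1$ as $h\to\infty$.
\end{itemize}
\end{theorem}

For a single value of $t$, a large chromatic number is enough.

\begin{theorem}\label{th:chro}
Let $t\geq 4$, and let $H$ be a connected graph with $\chi(H)>2^{20}t^{10}$ or $\omega(H)\geq 80\log t$. Then $f(H,P_t)=R_{t-2}(H)$.
\end{theorem}

In terms of Gallai--Ramsey numbers, these graphs satisfy $gr_k(P_t:H)=R_{t-2}(H)$ for every number of colors $k\geq t-2$.

\subsection{Connected non-bipartite graphs}

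The next theorem applies to small graphs as well, including the triangle.

\begin{theorem}\label{th:nonbip}
For every connected non-bipartite graph $H$, there is an integer $C_H$ such that
\begin{itemize}
\item[{\rm (i)}] $f(H,P_t)\leq C_H R_{t-2}(H)$ and $f(H,P_t)\leq R_{t+C_H}(H)$ for all $t\geq 4$, and
\item[{\rm (ii)}] among any $C_H$ consecutive integers $t\geq 4$, at least one satisfies $f(H,P_t)=R_{t-2}(H)$.
\end{itemize}
\end{theorem}

Part~(ii) uses a recent theorem of Steiner~\cite{Ste1,Ste2}. Nothing else in the paper depends on that theorem.

\subsection{A general upper bound}

We derive the results above from one inequality, in which $R_0(H)=2$ by convention.

\begin{theorem}\label{th:main}
There is a positive integer $C_0$ with the following property. Let $H$ be a connected graph on $h\geq 3$ vertices and let $t\geq 4$. Suppose that either $m=t$, or $H$ is non-bipartite and $m=(C_0h)^6$. Then
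$$f(H,P_t)\leq \max\Bigg\{R_{t-2}(H),\ 2^{37}m^{18}\sum_{j=0}^{t-4}\binom{m}{j}R_{t-4-j}(H)\Bigg\}.$$
\end{theorem}

The second term involves at most $t-4$ colors. Thus~\eqref{eq:lower} is exact as soon as two extra colors increase the Ramsey number by a large enough factor, and we never need to know the Ramsey numbers themselves.

Section~\ref{sec:pre} collects our tools. We prove Theorem~\ref{th:main} in Section~\ref{sec:main}, and deduce Theorems~\ref{th:all-t}, \ref{th:chro} and~\ref{th:nonbip} in Section~\ref{sec:exact}. Section~\ref{sec:conclu} discusses what remains open.

\section{Preliminaries}\label{sec:pre}

From now on, $H$ is a connected graph on $h\geq 3$ vertices. Put $r_j=R_j(H)-1$ for $j\geq 0$, and $r_j=0$ for $j<0$. An $H$-free complete graph with at most $j$ colors has at most $r_j$ vertices. Define
$$\Phi(k,m)=\sum_{j=0}^{m}\binom{m}{j}r_{k-j}.$$
This function is nondecreasing in each variable, and $r_k\leq \Phi(k,m)\leq 2^m r_k$.

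Merging colors that never meet is a familiar device in this subject (see~\cite{LBMWW,LiLiu}). We use it in the following form, which holds because $H$ is connected.

\begin{observation}\label{obs:merge}
Recolor an $H$-free graph so that two edges with a common vertex receive the same new color only if they had the same old color. Then the new coloring is $H$-free.
\end{observation}

We also need a standard consequence of greedy coloring in a degeneracy order.

\begin{fact}\label{fa:digraph}
If all out-degrees, or all in-degrees, of a digraph are at most $\Delta$, then its vertex set can be partitioned into at most $2\Delta+1$ independent sets.
\end{fact}

\subsection{Ramsey-type results}

Let $\rho_i=\rho_i(H)$ be the largest $N$ such that $K_N$ has an $i$-edge-coloring in which no color class admits a homomorphism from $H$. The next lemma records the usual product coloring (see~\cite{Abb,Lef}).

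\begin{lemma}\label{le:product}
For $i\geq 1$ and $j\geq 0$, we have $r_{j+i}\geq \rho_i r_j$. Moreover, $\rho_1=\chi(H)-1$, $\rho_2\geq (\chi(H)-1)^2$ and $\rho_2\geq R_2(K_{\omega(H)})-1$.
\end{lemma}

\begin{proof}
Take a coloring of $K_{\rho_i}$ as in the definition, and replace each vertex by an $H$-free $K_{r_j}$ colored with the same $j$ new colors. A copy of $H$ in a new color would lie inside one part. A copy in an old color would give a homomorphism to that color class of $K_{\rho_i}$. This proves the first assertion.

The value of $\rho_1$ is immediate. The union of $\chi(H)-1$ disjoint copies of $K_{\chi(H)-1}$ and its complement are both $(\chi(H)-1)$-colorable, which gives the first bound on $\rho_2$. The second holds because a homomorphism is injective on cliques.
\end{proof}

In particular, for non-bipartite $H$ we have
\begin{equation}\label{eq:double}
r_{j+i}\geq 2^i r_j\quad\text{and}\quad r_i\geq 2^i\qquad\text{for all } i,j\geq 0.
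\end{equation}
We quote two lower bounds. The second extends OpenAI's superexponential bound for $R_k(K_3)$.

\begin{lemma}\label{le:known}
The following statements hold.
\begin{itemize}
\item[{\rm (i)}] {\rm (Erd\H{o}s~\cite{Erd})} $R_2(K_s)>2^{s/2}$ for $s\geq 3$.
\item[{\rm (ii)}] {\rm (Steiner~\cite{Ste1,Ste2})} Fix $p\geq 1$ and $K\geq 1$. For all sufficiently large $i$, some $i$-edge-colored complete graph on at least $K^i$ vertices has no monochromatic odd cycle of length at most $2p+1$.
\end{itemize}
\end{lemma}

The following lemma finds many edges whose colors lie outside prescribed short lists. Its first step is a crude bound on the local Ramsey numbers introduced in~\cite{GLST}. Put $N(s)=hs^{sh}$.

\begin{lemma}\label{le:lists}
Let $s\geq 1$, and let $W$ be an $H$-free set in an edge-colored complete graph, with $|W|\geq 4N(s)$. Assign to each $w\in W$ a list $B(w)$ of at most $s$ colors. Form a digraph on $W$ with an arc from $w$ to $v$ whenever $c(wv)\notin B(w)$. Then at least half of the vertices have in-degree at least $|W|/(8N(s))$. The same is true for out-degrees.
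\end{lemma}

\begin{proof}
We first show that every independent set $U$ has fewer than $N(s)$ vertices. Each vertex of $U$ is incident with at most $s$ colors inside $U$. If $s=1$, then $U$ is monochromatic, so $|U|<h$. Suppose that $s\geq 2$ and $|U|\geq s^{sh}$. By repeatedly choosing a vertex and passing to its largest monochromatic neighborhood, we find $u_0,\ldots,u_{sh}\in U$ such that, for $i<j$, the color $c(u_iu_j)$ depends only on $i$. All these colors are incident with $u_{sh}$, so some $h$ of the indices $i<sh$ have the same color. This gives a monochromatic $K_h$, a contradiction.

By Fact~\ref{fa:digraph}, the number of vertices of in-degree less than $\Delta=|W|/(8N(s))$ is now at most $(2\Delta+1)N(s)\leq |W|/2$. The argument for out-degrees is identical.
\end{proof}

\subsection{Structural results}

We first split a coloring with no long rainbow path into parts that can be recolored with few colors. The proof labels vertices by lengths of increasing paths, an idea that goes back to Erd\H{o}s and Szekeres~\cite{ErSz} and to Graham and Kleitman~\cite{GrKl}.

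\begin{lemma}\label{le:increasing}
Let $T$ be an $H$-free set in an edge-colored complete graph, $L$ a finite set of colors, and $\ell\geq 1$. If no rainbow path of length $\ell$ in $T$ avoids $L$, then $|T|\leq \ell^2\,\Phi(|L|+\ell-1,\ell-1)$.
\end{lemma}

\begin{proof}
Call a path in $T$ {\it increasing} if it avoids $L$ and its colors increase strictly. For $v\in T$ and an integer $\gamma\geq 0$, let $\lambda_v(\gamma)$ be the greatest length of an increasing path that ends at $v$ and has no color larger than $\gamma$. The function $\lambda_v$ is nondecreasing, with $\lambda_v(0)=0$. Let $I(v)\subseteq[\ell-1]$ be the set of its positive values. For $i\in I(v)$, let $\gamma_i(v)$ be the least $\gamma$ with $\lambda_v(\gamma)=i$, and fix an increasing path $Q_i(v)$ of length $i$ that ends at $v$ and has no color larger than $\gamma_i(v)$. Let $Q_0(v)$ be the single vertex $v$.

Draw an arc from $v$ to every other vertex of the paths $Q_i(v)$. All out-degrees are at most $\binom{\ell}{2}$, so Fact~\ref{fa:digraph} partitions $T$ into at most $\ell^2$ independent sets. Refine this partition according to $I(v)$. It suffices to show that a part $U$ on which $I(v)=I$ satisfies $|U|\leq r_{|L|+|I|}$.

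Let $uv$ be an edge in $U$ of color $\gamma\notin L$. We may assume that $i=\lambda_u(\gamma-1)\geq\lambda_v(\gamma-1)$. Since $v$ is not on $Q_i(u)$, we can extend this path by $uv$, and so
$$\lambda_v(\gamma-1)\leq i<\lambda_v(\gamma).$$
As $I(u)=I(v)$, the function $\lambda_v$ takes the value $i$. This forces $\lambda_v(\gamma-1)=i$. The roles of $u$ and $v$ can therefore be exchanged, giving $\lambda_u(\gamma)>i$. It follows that $\lambda_u(\gamma)$ and $\lambda_v(\gamma)$ both equal the least element $i'$ of $I$ that exceeds $i$, and that $\gamma=\gamma_{i'}(u)=\gamma_{i'}(v)$.

Give $uv$ a new color indexed by $i'$, and leave the edges with colors in $L$ unchanged. All edges at a vertex $v$ with the new color indexed by $i'$ had the old color $\gamma_{i'}(v)$. By Observation~\ref{obs:merge}, we obtain an $H$-free coloring of $U$ with at most $|L|+|I|$ colors, as required.
\end{proof}

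We next prove a version in which both ends of the path are prescribed. Let $x,y$ be distinct vertices outside a set $T$. An {\it $(x,y,T,L,\ell)$-link} is a rainbow path $xw_0w_1\cdots w_jy$ such that $0\leq j\leq \ell$, the vertices $w_0,\ldots,w_j$ lie in $T$, and $w_0w_1\cdots w_j$ avoids $L$. The link is {\it full} if at least $\ell$ of its colors lie outside $L$.

\begin{lemma}\label{le:link}
Let $T$ be an $H$-free set in an edge-colored complete graph, and let $x,y\notin T$ be distinct vertices with $c(xw)\neq c(wy)$ for all $w\in T$. Let $L$ be a set of colors, and let $\ell\geq 1$ and $k\geq |L\cap C(T)|+\ell$ be integers. If there is no full $(x,y,T,L,\ell)$-link, then
\begin{itemize}
\item[{\rm (i)}] among any $k$ colors, one is absent from some subset of $T$ of size at least $|T|/(8\ell^4)$, and
\item[{\rm (ii)}] $|T|\leq 2^{10}\ell^7\,\Phi(k-1,\ell)$.
\end{itemize}
\end{lemma}

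\begin{proof}
We may assume that $T\neq\emptyset$. Write $a(u)=c(xu)$ and $b(u)=c(uy)$. For $u\in T$, let $Q(u)$ be a longest link with last edge $uy$. One exists, since $xuy$ is a link. Let $j(u)$ be the number of edges of $Q(u)$ inside $T$, and put $F(u)=C(Q(u))\setminus\{b(u)\}$. As $Q(u)$ is not full, $j(u)\leq \ell-1$ and $|F(u)|\leq \ell$.

By the pigeonhole principle and Fact~\ref{fa:digraph}, there is a set of at least $|T|/(2\ell^2)$ vertices on which $j(u)$ is constant and in which no vertex lies on the path $Q(u)$ of another. Put each color into a set $\Lambda$ independently with probability $1/(2\ell)$. Keep a vertex $u$ of our set if $b(u)\in\Lambda$ and $F(u)\cap\Lambda=\emptyset$. This has probability at least $1/(4\ell)$. Fix an outcome for which the set $T_1$ of kept vertices has size at least $|T|/(8\ell^3)$.

\begin{claim}\label{cl:local}
If an edge $uu'$ in $T_1$ has color $\gamma\notin L$, then $\gamma\in C(Q(u))$.
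\end{claim}

\begin{proof}
Replace the last edge of $Q(u)$ by $uu'y$. The result is a path with $j(u')+1\leq \ell$ edges inside $T$, so by the choice of $Q(u')$ it is not rainbow. Since $b(u')\in\Lambda$, we have $b(u')\notin F(u)$. Hence $\gamma\in F(u)\cup\{b(u')\}$, and by symmetry $\gamma\in F(u')\cup\{b(u)\}$. If $\gamma\notin\Lambda$, the first relation gives $\gamma\in F(u)$. If $\gamma\in\Lambda$, the second gives $\gamma=b(u)$.
\end{proof}

(i) We may assume that all $k$ given colors belong to $C(T)$, so we can select $\ell$ of them outside $L$. By Claim~\ref{cl:local}, each vertex of $T_1$ is incident inside $T_1$ with at most $\ell-1$ colors outside $L$. Thus at least $|T_1|/\ell$ of these vertices miss the same selected color.

(ii) Independently for each color, put it into $\Lambda_1$ with probability $1/(4\ell)$, into $\Lambda_2$ with probability $1/(4\ell)$, and otherwise into neither. Keep $u\in T_1$ if $a(u)\in\Lambda_1$, $b(u)\in\Lambda_2$, and no color of $C(Q(u))\setminus(L\cup\{a(u),b(u)\})$ lies in $\Lambda_1\cup\Lambda_2$. This has probability at least $1/(32\ell^2)$. Divide the kept vertices into four classes according to whether $a(u)\in L$ and whether $b(u)\in L$. For some outcome, one class $T_2$ has size at least $|T|/(2^{10}\ell^5)$. Let $e$ be the number of colors among $a(u),b(u)$ that lie outside $L$, which is the same for all $u\in T_2$. Then $e\leq \ell-1$, because $xuy$ is not full.

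By Claim~\ref{cl:local}, an edge $uu'$ in $T_2$ with color in $\Lambda_1\setminus L$ has color $a(u)=a(u')$. Such edges exist only if $a(u)\notin L$, and by Observation~\ref{obs:merge} we may give them all one new color. Do the same for $\Lambda_2\setminus L$. This uses at most $e$ new colors. Let $L'$ consist of these colors and those of $L\cap C(T)$, so that $|L'|\leq k-\ell+e$.

A rainbow path of length $\ell-e$ in the recolored $T_2$ that avoids $L'$ would avoid $L\cup\Lambda_1\cup\Lambda_2$ in the original coloring. Together with $x$ and $y$, it would form a full link. So there is no such path, and Lemma~\ref{le:increasing} gives $|T_2|\leq \ell^2\Phi(k-1,\ell)$.
\end{proof}

\section{Proof of the general upper bound}\label{sec:main}

Throughout this section, $C_0$ is a sufficiently large integer. The constants implicit in $O(\cdot)$ are absolute and do not depend on $C_0$. Most of the work lies in the following lemma.

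\begin{lemma}\label{le:key}
Let $k,m$ be positive integers such that either $k\leq m$, or $H$ is non-bipartite and $m=(C_0h)^6$. In an $H$-free complete graph, let $S$ be a vertex set with $|S|\geq r_{k-3}$, and let $z\notin S$. If there is no rainbow path of length $k$ from $z$ into $S$, then
\begin{itemize}
\item[{\rm (i)}] among any $k$ colors, one is absent from some subset of $S$ of size at least $|S|/(2^8m^5)$, and
\item[{\rm (ii)}] $|S|\leq 2^{15}m^8\,\Phi(k-1,m)$.
\end{itemize}
\end{lemma}

We first outline the argument. The losses in Lemma~\ref{le:link} grow with the length of the path, whereas here they must not depend on $k$. We therefore assemble the path from pieces joining consecutive vertices of a sequence $z=v_0,v_1,\ldots,v_p$, and treat the pieces starting from the far end. The piece between $v_i$ and $v_{i+1}$ reduces the number of colors still needed from $m_{i+1}$ to $m_i$. This is a small share of what is needed, so~\eqref{eq:double} leaves ample room to find it. Only the piece at $z$, which has bounded length, must be found with nothing to spare.

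The danger is that a piece uses up colors that are required for the edges at $v_0,\ldots,v_i$. A weight function $\theta_i$ measures how much each color is needed there. If the piece can be made from colors of small weight, we simply fix it. Otherwise we find a set of colors, any subset of which can be traversed. We then postpone the choice of the piece, and later omit the colors that the path from $z$ to $v_i$ has used. This is in the spirit of the absorbing method~\cite{RoRS} and its iterative form~\cite{KnKO}.

\begin{proof}[{\bf Proof of Lemma~\ref{le:key}}]
Suppose first that $k\leq m$. Add a vertex $y$, joined to all others in a new color $\gamma_0$. Deleting $y$ from a full $(z,y,S,\{\gamma_0\},k)$-link would leave a rainbow path of length at least $k$ from $z$ into $S$. So there is no such link. Since $\gamma_0\notin C(S)$, both assertions follow from Lemma~\ref{le:link}.

Now let $H$ be non-bipartite and $k>m=(C_0h)^6$. For $i\geq 1$, put
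$$g_i=C_0h+i-1,\qquad m_i=g_i^6,\qquad \varepsilon_i=\frac{1}{2i}-\frac{1}{2(i+1)}=\frac{1}{2i(i+1)},\qquad N_i=N(32i^3).$$
Note that $m_1=m$. Let $p\geq 2$ be the least index with $m_p\geq k$. Then $m_p\leq 2m_{p-1}<2k$. Since $h,i\leq g_i$, we have
\begin{equation}\label{eq:product}
\prod\nolimits_{j=1}^{i}16N_j\leq 2^{O(g_i^5\log g_i)}.
\end{equation}
By~\eqref{eq:double}, $|S|\geq 2^{k-3}$. As $k>g_p^6/2$ and $C_0$ is large, it follows that
\begin{equation}\label{eq:large}
|S|\geq 16k\prod\nolimits_{j=1}^{p}16N_j.
\end{equation}

Let $v_0=z$, $W_0=S$, $\theta_0=0$ and $B_0=\emptyset$. For $i=1,\ldots,p$ we shall choose a vertex $v_i$ and sets $T_i,W_i$. The choice of $v_i$ and $T_i$ defines a weight function on the colors and a set of heavy colors, namely
$$\theta_i(\gamma)=\theta_{i-1}(\gamma)+\frac{\big|\big\{w\in T_i\colon \gamma\in\{c(v_{i-1}w),c(wv_i)\}\big\}\big|}{|T_i|},\qquad B_i=\Big\{\gamma\colon \theta_i(\gamma)>\frac{\varepsilon_i}{4}\Big\}.$$
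For a set $X$ of colors, write $\theta_i(X)=\sum_{\gamma\in X}\theta_i(\gamma)$. The total weight is at most $2i$, so $|B_i|\leq 8i/\varepsilon_i\leq 32i^3$.

\begin{claim}\label{cl:hubs}
The choices can be made so that, for every $i\in[p]$,
\begin{itemize}
\item[{\rm (a)}] $v_i\in W_{i-1}$ and $T_i,W_i\subseteq W_{i-1}\setminus\{v_i\}$;
\item[{\rm (b)}] $c(v_iw)\notin B_i$ for all $w\in W_i$;
\item[{\rm (c)}] for all $w\in T_i$, the colors $c(v_{i-1}w)$ and $c(wv_i)$ are distinct and lie outside $B_{i-1}$;
\item[{\rm (d)}] $|T_i|,|W_i|\geq |W_{i-1}|/(16N_i)$, and $|T_1|\geq |S|/(8h)$.
\end{itemize}
\end{claim}

\begin{proof}
Suppose that the first $i-1$ steps have been made. By~\eqref{eq:large} and~(d), $|W_{i-1}|\geq 16N_i$. Apply Lemma~\ref{le:lists} to $W_{i-1}$, giving $w$ the list $B_{i-1}\cup\{c(v_{i-1}w)\}$. We take $s=1$ if $i=1$, and $s=32i^3$ otherwise. We obtain a set $U$ of at least $|W_{i-1}|/2$ vertices whose in-neighborhoods have size at least $|W_{i-1}|/(8N(s))$.

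For each $v\in U$, taking $v_i=v$ and letting $T_i$ be its in-neighborhood would satisfy~(c) and the bounds on $|T_i|$. Let $B(v)$ be the set $B_i$ that would result from this choice. Apply Lemma~\ref{le:lists} to $U$ with the lists $B(v)$ and $s=32i^3$. Let $v_i$ be a vertex of out-degree at least $|U|/(8N_i)$ in this second digraph, and let $W_i$ be its out-neighborhood there. Let $T_i$ be its in-neighborhood in the first digraph.
\end{proof}

For $i\in[p]$, an {\it $i$-request} is a triple $(L,X,Y)$, where $X\subseteq L$ are finite sets of colors, $Y\subseteq W_i$, and
$$|L|\geq k-m_i,\qquad \theta_i(X)\leq \frac{1}{2i},\qquad |Y|\leq 2(m_p-m_i).$$
A {\it solution} is a rainbow path $P$ from $z$ into $S\setminus Y$ that ends at $v_i$, has length at most $m_i+2i$, avoids $X$, and satisfies $|L\cup C(P)|\geq k$. Informally, $L$ is the set of colors that the later pieces can supply, while $X$ and $Y$ are the colors and vertices reserved for those pieces.

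The {\it available set} of an $i$-request is
$$T=\{w\in T_i\setminus Y\colon c(v_{i-1}w)\notin X \text{ and } c(wv_i)\notin X\}.$$
At most $\theta_i(X)|T_i|\leq |T_i|/2$ vertices of $T_i$ fail the conditions on the colors. Also $|Y|\leq 4k\leq |T_i|/4$ by~\eqref{eq:large} and~(d). Hence
\begin{equation}\label{eq:available}
|T|\geq |T_i|/4.
\end{equation}

\begin{claim}\label{cl:step}
Let $1\leq i<p$. If every $i$-request has a solution, then so does every $(i+1)$-request.
\end{claim}

\begin{proof}
Suppose that the $(i+1)$-request $(L,X,Y)$ has no solution, and let $T$ be its available set. Write $g=g_i$, $\varepsilon=\varepsilon_i$ and $d=m_{i+1}-m_i$, so that $6g^5\leq d\leq 7g^5$. In this proof, weight always means $\theta_i$. Since $\theta_i\leq\theta_{i+1}$, we have
\begin{equation}\label{eq:slack}
|L|\geq k-m_i-d,\qquad \theta_i(X)\leq \frac{1}{2i}-\varepsilon,\qquad |Y|\leq 2(m_p-m_i)-2d.
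\end{equation}
By~(a), $Y\cup T\cup\{v_{i+1}\}\subseteq W_i$, and neither $v_i$ nor $v_{i+1}$ lies in $Y\cup T$. For $w\in T$, put $a(w)=c(v_iw)$ and $b(w)=c(wv_{i+1})$. By~(c), these two colors are distinct, and each has weight at most $\varepsilon/4$.

Call a rainbow path $Q=v_iw_0\cdots w_jv_{i+1}$ with $0\leq j\leq d$ and $w_0,\ldots,w_j\in T$ {\it light} if it avoids $X$, $\theta_i(C(Q))\leq\varepsilon$ and $|L\cup C(Q)|\geq k-m_i$. If $Q$ were light, then by~\eqref{eq:slack}
$$\big(L\cup C(Q),\ X\cup C(Q),\ Y\cup\{w_0,\ldots,w_j,v_{i+1}\}\big)$$
would be an $i$-request. Its solution followed by $Q$ would have length at most $m_i+2i+d+2=m_{i+1}+2(i+1)$, and would solve $(L,X,Y)$. So there is no light path. In particular, $v_iwv_{i+1}$ is not light for $w\in T$, and therefore
\begin{equation}\label{eq:Lsmall}
|L|\leq k-m_i-1.
\end{equation}

Let $Z$ be the set of colors outside $L$ with weight greater than $\varepsilon/(2d)$. Then $|Z|\leq 4id/\varepsilon=8i^2(i+1)d\leq g^9$. Put $M=g^{10d}$.

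We now pass to a subset of $T$ on which $a$ and $b$ are under control. Splitting the colors into two classes at random, we find a subset of at least $|T|/4$ vertices on which $a$ and $b$ have disjoint ranges. As long as one of $a,b$ is nonconstant but takes some value on more than a $1/M$ fraction of the current set, restrict to the vertices where it takes that value. This happens at most twice. We reach a set $T'$ with $|T'|\geq |T|/(4M^2)$ on which each of $a,b$ either is constant or takes every value at most $|T'|/M$ times. Let $E$ be the set of values of those among $a,b$ that are constant on $T'$. Then $|E|\leq 2$ and $\theta_i(E)\leq\varepsilon/2$.

For every $d$-element set $D\subseteq Z\setminus E$, the triple $(L\cup E\cup D,\ X\cup E,\ Y\cup\{v_{i+1}\})$ is an $i$-request by~\eqref{eq:slack}. Fix a solution $P(D)$; its length is at most $2g^6$. The set $Z^+=Z\cup\bigcup_D C(P(D))$ has at most $g^9+2g^{9d+6}\leq M/4$ elements. Delete from $T'$ every vertex at which a nonconstant one of $a,b$ takes a value in $Z^+$. The remaining set $U_0$ has size at least $|T'|/2$. Since $E$ is disjoint from $D\cup C(P(D))$, we have
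\begin{equation}\label{eq:ends}
a(w)\neq b(u)\quad\text{and}\quad a(w),b(u)\notin D\cup C(P(D))\qquad\text{for all } w,u\in U_0 \text{ and all } D.
\end{equation}

Next we build sets $U_0\supseteq U_1\supseteq\cdots$ and distinct colors $\gamma_1,\gamma_2,\ldots\in Z\setminus E$. Given $U_j$ with $j<d$, look for a further color $\gamma_{j+1}\in Z\setminus E$ such that at least $|U_j|/(2g^9)$ vertices of $U_j$ have at least $g^7$ neighbors in $U_j$ in this color. If there is one, let $U_{j+1}$ be the set of these vertices. Otherwise stop. Let $U_q$, where $0\leq q\leq d$, be the last set built. By~(d), \eqref{eq:product} and~\eqref{eq:available},
\begin{equation}\label{eq:Uq}
|U_q|\geq \frac{|T_{i+1}|}{32M^2(2g^9)^d}\geq 2^{-O(g^5\log g)}|S|.
\end{equation}
Since $|S|\geq 2^{k-3}$ and $k>m_i=g^6$, this gives $|U_q|>g^7$.

\medskip
\noindent{\bf Case 1.} $q=d$.
\medskip

Let $D=\{\gamma_1,\ldots,\gamma_d\}$. Choose $w\in U_d$ not on $P(D)$, and extend $P(D)$ by the edge $v_iw$. We then take $j=d,d-1,\ldots,1$ in turn, and maintain that the path ends in $U_j$ before step $j$. If $\gamma_j\in C(P(D))$, we do nothing; the end already lies in $U_{j-1}$. Otherwise we add an edge of color $\gamma_j$ to an unused vertex of $U_{j-1}$. This is possible because the path always has fewer than $g^7$ vertices. Finally, we join the last vertex $u\in U_0$ to $v_{i+1}$, which is not yet on the path.

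The edges added to $P(D)$ carry the colors $a(w)$, $b(u)$ and those of $D\setminus C(P(D))$. By~\eqref{eq:ends}, the resulting path $P$ is rainbow. It avoids $X$, contains no vertex of $Y$, and has length at most $m_i+2i+d+2$. Since $E\subseteq\{a(w),b(u)\}$, we also have
$$|L\cup C(P)|\geq |L\cup E\cup D\cup C(P(D))|\geq k.$$
Thus $P$ solves $(L,X,Y)$, a contradiction.

\medskip
\noindent{\bf Case 2.} $q<d$.
\medskip

Let $L^\ast=L\cup E\cup\{\gamma_1,\ldots,\gamma_q\}$. By~\eqref{eq:Lsmall}, $|L^\ast|\leq k-m_i+d$. Since the process stopped and $|Z|\leq g^9$, at least half of the vertices of $U_q$ have fewer than $g^7$ neighbors in $U_q$ in each color of $Z\setminus L^\ast$. On these vertices, the edges with colors in $Z\setminus L^\ast$ form a graph of maximum degree less than $g^{16}$. It has an independent set $T^\ast$ of size at least $|U_q|/(2g^{16})$, so by~\eqref{eq:Uq}
\begin{equation}\label{eq:Tstar}
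|T^\ast|\geq 2^{-O(g^5\log g)}|S|.
\end{equation}

Every color in $C(T^\ast)\setminus L^\ast$ lies outside $L\cup Z$, and so has weight at most $\varepsilon/(2d)$. Hence the colors of a $(v_i,v_{i+1},T^\ast,L^\ast,d)$-link have total weight at most $d\cdot\varepsilon/(2d)+2\cdot\varepsilon/4=\varepsilon$. Such a link avoids $X$, and if it were full then it would be light, by~\eqref{eq:slack}. So there is no full link. Lemma~\ref{le:link}~(ii) and~\eqref{eq:double} now give
$$|T^\ast|\leq 2^{10}d^7\,2^d\,r_{k-m_i+2d-1}\leq 2^{10}d^7\,2^d\,2^{-(m_i-2d-2)}r_{k-3}\leq 2^{-g^6+O(g^5)}|S|.$$
As $g\geq C_0$, this contradicts~\eqref{eq:Tstar}. The claim follows.
\end{proof}

The $p$-request $(\emptyset,\emptyset,\emptyset)$ has no solution, since a solution would be a rainbow path of length at least $k$ from $z$ into $S$. By Claim~\ref{cl:step}, some $1$-request $(L,X,Y)$ has no solution. By~(d) and~\eqref{eq:available}, its available set $T$ satisfies
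$$|T|\geq |S|/(32h)\geq |S|/(32m).$$
Put $\ell=k-|L|$, so that $\ell\leq m$. We have $\ell\geq 1$, as otherwise $zwv_1$ would be a solution for any $w\in T$. A full $(z,v_1,T,L,\ell)$-link would also be a solution. Thus Lemma~\ref{le:link} applies to $T$, and its two conclusions give~(i) and~(ii).
\end{proof}

To prove Theorem~\ref{th:main}, we use Lemma~\ref{le:key}~(i) twice to find a large set from which two colors are absent. Those two colors then contribute two edges to a rainbow path.

\begin{proof}[{\bf Proof of Theorem~\ref{th:main}}]
Let $k=t-2\geq 2$. It suffices to prove that
\begin{equation}\label{eq:main}
f(H,P_{k+2})-1\leq \max\big\{r_k,\ 2^{37}m^{18}\,\Phi(k-2,m)\big\}.
\end{equation}
Suppose that $n$ exceeds the right-hand side, and that $K_n$ has an $H$-free coloring with no rainbow path of length $k+1$. Choose such a coloring with as few colors as possible. It uses at least $k+1$ colors, since $n>r_k$. Identifying two colors creates no rainbow path. So by Observation~\ref{obs:merge} and minimality, any two colors in use meet at some vertex.

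Put $A=2^{10}m^5$. Then
\begin{equation}\label{eq:n}
\frac{n}{4A^2}>2^{15}m^8\,\Phi(k-2,m)\geq r_{k-2}.
\end{equation}
We apply Lemma~\ref{le:key} three times, with path lengths $k+1$, $k$ and $k-1$. Each time the set $S$ has at least $n/(4A^2)$ vertices, so the hypothesis on its size holds.

First let $z$ be any vertex, and let $S$ consist of all other vertices. By Lemma~\ref{le:key}~(i), some color $\alpha$ in use is absent from a set $S_1$ with $|S_1|\geq n/A$.

Next take an edge $uv$ of color $\alpha$. If $v$ is joined in color $\alpha$ to some $w\in S_1$, replace $(u,v)$ by $(v,w)$. Now $\alpha$ is absent from $S\cup\{v\}$, where $S=S_1\setminus\{u,v\}$. A rainbow path of length $k$ from $v$ into $S$ could be extended by $u$, so there is none. Apply Lemma~\ref{le:key}~(i) to $k$ colors in use other than $\alpha$. One of them, say $\beta$, is absent from a set $S_2\subseteq S_1$ with $|S_2|\geq n/A^2$.

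Since $\alpha$ and $\beta$ meet, there is a path $xyx'$ with $c(xy)=\alpha$ and $c(yx')=\beta$.

\begin{claim}\label{cl:end}
There are a set $S$ with $|S|\geq |S_2|/4$ and a vertex $z\notin S$ such that no rainbow path from $z$ into $S$ has length $k-1$.
\end{claim}

\begin{proof}
Let $S'=S_2\setminus\{x,y,x'\}$. In each case below, we choose $z$ and $S$ so that a path from $z$ into $S$ avoids $\{\alpha,\beta\}$ and can be extended by two edges of colors $\alpha$ and $\beta$. This proves the claim.

If some $w\in S'$ has $c(xw)=\beta$ or $c(x'w)=\alpha$, take $z=w$ and $S=S'\setminus\{w\}$, and extend by $yxw$ or $yx'w$, respectively. Otherwise each $w\in S'$ satisfies one of the following:
$$\text{(1) } c(xw)\notin\{\alpha,\beta\};\qquad \text{(2) } c(x'w)\notin\{\alpha,\beta\};\qquad \text{(3) } c(xw)=\alpha \text{ and } c(x'w)=\beta.$$
One of these holds on a set $S''\subseteq S'$ of size at least $|S'|/3\geq |S_2|/4+1$. If it is~(1) or~(2), take $S=S''$ and $z=x$ or $z=x'$, respectively, and extend by the path $xyx'$. If it is~(3), take any $z\in S''$ and $S=S''\setminus\{z\}$, and add $x$ at one end and $x'$ at the other.
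\end{proof}

By Claim~\ref{cl:end} and Lemma~\ref{le:key}~(ii), we have $n/(4A^2)\leq |S|\leq 2^{15}m^8\Phi(k-2,m)$. This contradicts~\eqref{eq:n}.
\end{proof}

\section{Proofs of the exact results and the constant-factor bound}\label{sec:exact}

We first turn~\eqref{eq:main} into a criterion for equality.

\begin{lemma}\label{le:criterion}
Let $H$, $t$ and $m$ be as in Theorem~\ref{th:main}. If $\rho_2(H)\geq 2^{39}m^{19}$, then $f(H,P_t)=R_{t-2}(H)$.
\end{lemma}

\begin{proof}
Let $k=t-2$. By Lemma~\ref{le:product}, $r_{k-2-j}\leq \rho_2^{-\lfloor j/2\rfloor}r_{k-2}$ for all $j\geq 0$. Since $\rho_2\geq 2m^2$, we obtain
$$\Phi(k-2,m)\leq r_{k-2}\sum_{j\geq 0}m^j\rho_2^{-\lfloor j/2\rfloor}=(1+m)\,r_{k-2}\sum_{i\geq 0}\Big(\frac{m^2}{\rho_2}\Big)^i\leq 4m\,r_{k-2}.$$
Hence $2^{37}m^{18}\Phi(k-2,m)\leq \rho_2r_{k-2}\leq r_k$, and the lemma follows from~\eqref{eq:lower} and~\eqref{eq:main}.
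\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:all-t}}]
Put $n(h)=2^{39}(C_0h)^{114}$. By Lemma~\ref{le:criterion}, a connected non-bipartite graph $H$ on $h$ vertices with $\rho_2(H)\geq n(h)$ satisfies $f(H,P_t)=R_{t-2}(H)$ for all $t\geq 4$.

(i) By Lemmas~\ref{le:product} and~\ref{le:known}~(i), $\rho_2(K_s)\geq 2^{s/2}-1$. This is at least $n(s)$ for all large $s$.

(ii) Let $s=\lceil 2\log n(h)\rceil=O(\log h)$. By Lemma~\ref{le:known}~(i), we can fix a $2$-edge-coloring of $K_{n(h)}$ with no monochromatic $K_s$. Let $H$ be a uniformly random graph on $[h]$. Fix a map $\varphi\colon [h]\to V(K_{n(h)})$ and one of the two colors. The pairs that $\varphi$ sends to edges of this color form a $K_s$-free graph on $[h]$. By Tur\'an's theorem, at least $h^2/(2s)-h/2$ pairs lie outside this graph. If $\varphi$ is a homomorphism from $H$ to the color class, then none of these pairs is an edge of $H$. The union bound gives
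$$\Pr\big[\rho_2(H)<n(h)\big]\leq 2\,n(h)^h\,2^{-h^2/(2s)+h/2}=o(1).$$
Finally, $H$ is connected and non-bipartite with probability $1-o(1)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:chro}}]
By Lemmas~\ref{le:product} and~\ref{le:known}~(i), the first hypothesis gives $\rho_2\geq 2^{40}t^{20}$, and the second gives $\rho_2\geq t^{40}-1$. Since $t\geq 4$, both bounds are at least $2^{39}t^{19}$. Apply Lemma~\ref{le:criterion} with $m=t$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:nonbip}}]
Let $m=(C_0h)^6$ and $K=2^{37+m}m^{18}$. By~\eqref{eq:main}, for all $t\geq 4$,
\begin{equation}\label{eq:K}
f(H,P_t)-1\leq \max\{r_{t-2},\ Kr_{t-4}\}.
\end{equation}
The right-hand side is at most $Kr_{t-2}$, which is at most $r_{t+K}$ by~\eqref{eq:double}. So~(i) holds whenever $C_H\geq K$.

Let $H$ contain an odd cycle of length $2p+1$. Every graph admitting a homomorphism from $H$ contains an odd cycle of length at most $2p+1$. By Lemma~\ref{le:known}~(ii), we can therefore fix $i$ with $\rho_i\geq K^i$. Lemma~\ref{le:product} gives $r_{j+i}\geq K^ir_j$ for all $j\geq 1$, so some $k\in\{j+1,\ldots,j+i\}$ satisfies $r_k\geq Kr_{k-1}\geq Kr_{k-2}$. By~\eqref{eq:lower} and~\eqref{eq:K}, we have $f(H,P_t)=R_{t-2}(H)$ for $t=k+2$. Thus we may take $C_H=\max\{K,i\}$.
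\end{proof}

\section{Concluding remarks}\label{sec:conclu}

We have shown that, for large complete graphs and for almost all graphs, the constrained Ramsey number for a rainbow path of any length is an ordinary multicolor Ramsey number. We have not tried to optimize $s_0$ or the exponents. Connectivity of $H$ is used throughout, and we make no claim about disconnected graphs. We close with two questions that our method does not settle.

\medskip
\noindent{\bf (1) The remaining non-bipartite graphs.}
By~\eqref{eq:K}, a connected non-bipartite graph $H$ can satisfy $f(H,P_t)>R_{t-2}(H)$ only if $R_{t-2}(H)/R_{t-4}(H)$ is below a constant depending on $H$. Equality for all large $t$ would thus follow if $R_{k+2}(H)/R_k(H)\to\infty$ as $k\to\infty$. We cannot answer the following question even for the triangle.

\begin{problem}
Is $f(H,P_t)=R_{t-2}(H)$ for every connected non-bipartite graph $H$ and every $t\geq 6$?
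\end{problem}

\noindent{\bf (2) Bipartite graphs.}
Equality in~\eqref{eq:lower} does not hold for all connected graphs. Following Maamoun and Meyniel~\cite{MaMe}, let $t=2^d\geq 4$, and give the edge $uv$ of the complete graph on $\mathbb{F}_2^d$ the color $u+v$. This coloring has no monochromatic $P_3$. A rainbow $P_t$ would use every nonzero vector once, and these vectors sum to zero, so its two ends would coincide. Hence $f(P_3,P_t)>t\geq R_{t-2}(P_3)$.

On the other hand, Lemma~\ref{le:increasing} with $L=\emptyset$ and $\ell=t-1$ gives $f(H,P_t)\leq t^2\,2^t\,R_{t-2}(H)$ for every connected graph $H$. This parallels the theorem of Truszczy\'nski and Tuza~\cite{TrTu} on local Ramsey numbers. We do not know whether the factor needs to depend on $t$.

\begin{problem}
Is there an absolute constant $C$ such that $f(H,P_t)\leq C\,R_{t-2}(H)$ for every connected graph $H$ and every $t\geq 4$?
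\end{problem}

\end{document}
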